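\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OR}{O}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\ng}{neg}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Greene--Kleitman theorem for orthogonal and symplectic groups}
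\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a finite poset. By theorems of Greene, Kleitman, Gansner and Saks,
the Jordan type of a generic nilpotent matrix supported on $P$ is determined by
the largest unions of chains in $P$, and its conjugate by the largest unions of
antichains. We prove the corresponding duality theorem for orthogonal and
symplectic Lie algebras in characteristic different from $2$. Here $P$ carries an
order reversing involution. A family of chains loses one for each of its negative
cycles, and a family of antichains gains one for each odd component of an
associated graph, as in the Tutte--Berge formula. This determines the generic
Jordan type of every torus-stable subalgebra of the nilradical of a Borel
subalgebra in types $B$, $C$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive algebraic group over an algebraically closed field $\F$.
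Fix a maximal torus $T$ in a Borel subgroup $B$, and let $\n$ be the Lie algebra of
the unipotent radical of $B$. There are finitely many nilpotent orbits in the Lie
algebra $\g$ of $G$, so a linear subspace $\s$ of $\n$ meets exactly one of them in
a dense subset of $\s$. If $\s$ is $T$-stable, then it is a sum of root spaces, and
one would like to read off this orbit from the roots. Richardson orbits, the orbits
attached to $B$-stable ideals, and Steinberg's map from the Weyl group to nilpotent
orbits are all instances of this problem.

In this paper we solve the problem for $G=\OR_N(\F)$ and $G=\Sp_N(\F)$, when the
characteristic is not $2$. The orbits are then classified by Jordan types, and we
call the Jordan type of the dense orbit the {\em generic Jordan type} of $\s$.

\medskip

For $G=\GL_N(\F)$ the answer is classical. The $T$-stable subalgebras of $\n$
correspond to posets $P$ with $N$ elements. C.~Greene and D.~J.~Kleitman
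(\cite{GK}, \cite{Gr}) showed that there is a partition $\mu=\mu(P)$ such that
$\mu_1+\dots+\mu_k$ is the largest size of a union of $k$ chains, and
$\mu'_1+\dots+\mu'_j$ is the largest size of a union of $j$ antichains; here $\mu'$
is the conjugate partition. E.~R.~Gansner (\cite{Ga}) and M.~Saks (\cite{Sa})
identified $\mu$ with the generic Jordan type, and extended the chain formula to
acyclic digraphs. We refer to \cite{BF} for a survey, which includes the network
flow proofs of S.~Fomin and A.~Frank.

For orthogonal and symplectic groups the answer is known for particular families of
subspaces. The Jordan types of Richardson orbits are given in \cite{He}, and
K.~Baur and S.~M.~Goodwin (\cite{BG}) construct representatives from centrally
symmetric line diagrams. Steinberg's map has been computed by tableau algorithms,
see \cite{Le}, \cite{Mc} and \cite{Pi}. The relevant posets are those with an order
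reversing involution, which are closely related to V.~Reiner's signed posets
(\cite{Re}). To our knowledge, no analogue of the Greene--Kleitman duality was
known for them. The difficulty is that matrix entries come in pairs, so that the
terms of a minor can cancel. In fact the generic Jordan type is not a function of
$\mu(P)$, see Examples \ref{E:main}.

\medskip

Some notation is needed to state the main theorem. Put $\eps=1$ in the orthogonal
case and $\eps=-1$ in the symplectic case. We call an integer {\em critical} if it is
even and $\eps=1$, or if it is odd and $\eps=-1$. The Jordan types occurring in $\g$
are the {\em $\eps$-partitions} of $N$, meaning those in which each critical part has
even multiplicity.

A {\em symmetric poset} is a finite poset $P$ with an order reversing involution
$v\mapsto\bar v$, which is required to have no fixed points if $\eps=-1$. We let
$N=|P|$ and give the natural module a basis $(e_v)_{v\in P}$ in which $e_v$ pairs
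only with $e_{\bar v}$. Define
$$
\n(P)=\{x\in\g \mid xe_u\in\langle e_v \mid v>u\rangle \text{ for all } u\in P\}.
$$
Every $T$-stable subalgebra of $\n$ has this form, see \S\ref{ss:groups}.

Let $\cC$ be a family of disjoint nonempty chains in $P$, covering $|\cC|$ elements
in total. It defines an injective partial map $\pi$ from $P$ to $P$. If $v$ is not
covered, then $\pi(v)=\bar v$. If $z$ is the successor of $v$ in a chain of $\cC$,
then $\pi(v)=\bar z$. The map is undefined on the largest element of each chain. A
cycle of $\pi$ is {\em negative} if it contains an odd number of covered elements
(for $\eps=1$), or an odd number of uncovered elements (for $\eps=-1$). We write
$\ng(\cC)$ for the number of negative cycles.

For $j\ge1$, a {\em $j$-layering} $I$ of $P$ assigns to each $v\in P$ an interval
$I_v=[l(v),r(v)]\subseteq[-j,j]$, with integer endpoints and of length $0$, $1$ or
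$2$, such that
$$
I_{\bar v}=-I_v, \qquad\text{and}\qquad r(u)\le l(v) \text{ whenever } u<v.
$$
The sets $A_i=\{v \mid [i-1,i]\subseteq I_v\}$, for $-j<i\le j$, form a symmetric
sequence of $2j$ antichains, in which each element is used at most twice. We put
$|I|=\frac12\sum_i|A_i|$. The {\em contact graph} of $I$ has as vertices the $v$ for
which $r(v)$ is critical. Two vertices $u$, $v$ are joined if $u<\bar v$ and
$r(u)=l(\bar v)$, or if $v=\bar u$ and $I_u$ has length $2$. We write $\odd(I)$ for
the number of its connected components that have an odd number of vertices and
contain no $v$ with $r(v)=j$.

\begin{thm}\label{T:main}
Let $P$ be a symmetric poset and let $\lambda$ be the generic Jordan type of
$\n(P)$. Then for all $k,j\ge1$ we have:
\begin{enumerate}
\item[(i)] $\lambda_1+\dots+\lambda_k=\max\,(|\cC|-\ng(\cC))$, where $\cC$ runs over
the families of at most $k$ disjoint chains in $P$;
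\item[(ii)] $\lambda'_1+\dots+\lambda'_j=\max\,(|I|+\odd(I))$, where $I$ runs over
the $j$-layerings of $P$.
\end{enumerate}
In particular, the successive differences of these two sequences of maxima form
conjugate partitions of $N$, and the first is an $\eps$-partition.
\end{thm}

The two correction terms account for all of the cancellation. For orthogonal posets
of height two, $\odd(I)$ becomes the count of odd components in the Tutte--Berge
formula for matchings.

Theorem \ref{T:main} applies to the intersection of $\n$ with its conjugate under an
element $w$ of the Weyl group. Regard $w$ as a permutation of the linearly ordered
basis. The poset is then given by the pairs whose order is preserved by $w^{-1}$, so
chains are increasing subsequences and antichains are decreasing subsequences. For
$\GL_N(\F)$, the generic Jordan type of this intersection is the Robinson--Schensted
shape of $w$ (\cite{St}). Theorem \ref{T:main} thus gives a form of Greene's
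theorem on monotone subsequences for Steinberg's map in types $B$, $C$ and $D$.

\medskip

For a $T$-stable subspace that is not a subalgebra, the formulas above can fail. A
version of the chain formula survives, and it leads to the following result.

\begin{thm}\label{T:match}
Let $\s$ be any $T$-stable subspace of $\n$, with generic Jordan type $\lambda$. For
each $j\ge 1$, the sum $\lambda'_1+\dots+\lambda'_j$ is the least weight of a perfect
matching in the graph $\widetilde\Gamma_j$ on $2N$ vertices given in Definition
\ref{D:cover}. Hence $\lambda$ depends only on the roots of $\s$ and not on $\F$, and
it can be computed in deterministic polynomial time.
\end{thm}

Finally, we use Theorem \ref{T:main} to find a class of posets for which $\mu(P)$
does determine the answer. Recall that $P$ is an {\em interval order} if $a<b$ and
$c<d$ together imply that $a<d$ or $c<b$.

\begin{thm}\label{T:interval}
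Suppose that the symmetric poset $P$ is an interval order. Then the generic Jordan
type of $\n(P)$ is the largest $\eps$-partition dominated by $\mu(P)$.
\end{thm}

This covers all $B$-stable ideals in $\n$, for which $\mu(P)$ is given by
M.~Gerstenhaber's algorithm in type $A$ (see \cite{FS}). For nilradicals of
parabolic subalgebras it recovers the known description of Richardson orbits; the
same maximality property is used to recognize Richardson elements in \cite{BG}.

\medskip

The paper is organized as follows. Section \ref{S:prelims} fixes notation and
recalls the facts about matchings that we need. In Section \ref{S:chains} we prove
Theorem \ref{T:main}(i) and Theorem \ref{T:match}. As in \cite{Ga} and \cite{Sa}, we
work with the minors of the characteristic matrix. In Section \ref{S:antichains} we
prove Theorem \ref{T:main}(ii). The argument combines potentials, as in the network
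flow proofs, with factor-critical components, as in the theory of packings by edges
and odd cycles (\cite{CHP}, \cite{LP}). Section \ref{S:interval} treats interval
orders.

\section{Preliminaries}\label{S:prelims}

From now on the characteristic of $\F$ is different from $2$. We treat the two values
of $\eps$ together.

\subsection{Partitions}
For a partition $\nu$ of $N$ and $j\ge1$ we put
\begin{equation}\label{e:dj}
d_j(\nu)=\nu'_1+\dots+\nu'_j=\sum_i\min(\nu_i,j)
=\min_{0\le k\le N}\bigl(jk+N-\nu_1-\dots-\nu_k\bigr).
\end{equation}
This is a concave function of $j$. In the dominance order, $\nu\le\mu$ if and only
if $d_j(\nu)\ge d_j(\mu)$ for all $j$. If $\nu$ is an $\eps$-partition and $j$ is not
critical, then
\begin{equation}\label{e:parity}
d_j(\nu)\equiv N \pmod 2 .
\end{equation}
Indeed $N-d_j(\nu)=\sum_{\nu_i>j}(\nu_i-j)$, and the odd terms of this sum come from
critical parts, so they occur in pairs.

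\subsection{Orthogonal and symplectic groups}\label{ss:groups}
Let $P$ be a set of $N$ elements with an involution $v\mapsto\bar v$, without fixed
points if $\eps=-1$. Let $V$ have basis $(e_v)_{v\in P}$ and a bilinear form with
$(a,b)=\eps(b,a)$, such that $(e_v,e_{\bar v})=\pm1$ and all other products of basis
vectors vanish. Let $G$ be the isometry group and $\g$ its Lie algebra. For the
classification of nilpotent $G$-orbits by $\eps$-partitions we refer to
\cite[\S 1]{Ja}. We do not distinguish between the two $\SO_N(\F)$-orbits attached
to a very even partition.

A {\em pattern} on $P$ is a relation $\to$ without directed cycles or loops, such
that $u\to v$ if and only if $\bar v\to\bar u$. It defines a space of nilpotent
elements
$$
\n(P)=\{x\in\g \mid xe_u\in\langle e_v \mid u\to v\rangle \text{ for all } u\in P\}.
$$
A symmetric poset is the same thing as a transitive pattern.

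Suppose that there is at most one fixed point, so that the diagonal matrices in $G$
contain a maximal torus $T$. Given a set $\Psi$ of positive roots, write $u\to v$ if
the weight of $e_v$ minus the weight of $e_u$ lies in $\Psi$. This is a pattern, and
$\n(P)$ is the sum of the root spaces for $\Psi$. If this sum is a subalgebra, then
$\Psi$ is closed, so every root that is a sum of elements of $\Psi$ lies in $\Psi$.
In that case we can replace $\to$ by its transitive closure without changing $\n(P)$.

\begin{defn}
The graph $\Gamma$ of a pattern has vertex set $P$ and two kinds of edges, either of
which may be a loop.
\begin{enumerate}
\item[(a)] The {\em mirror edges} are the $\{v,\bar v\}$. They have weight $w=1$ and
sign $\eps$.
\item[(b)] The {\em order edges} are the $\{u,v\}$ with $u\to\bar v$. They have weight
$w=0$ and sign $-\eps$.
\end{enumerate}
\end{defn}

No edge is of both kinds, because $\to$ has no loops. The sign of a cycle is the
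product of the signs of its edges. A loop counts as a cycle of length $1$, and an
edge traversed twice as a positive cycle of length $2$. From the definitions we get:
\begin{equation}\label{e:sign}
\text{a cycle of odd length is negative if and only if its weight is critical.}
\end{equation}

\subsection{Matchings}
We use three standard facts about a finite graph $H$, see \cite{LP}. An {\em odd
component} is a connected component with an odd number of vertices. Matchings do not
contain loops.

\smallskip

(M1) {\em Let $U$ be a set of vertices. Suppose that for each set $Z$ of vertices,
$H-Z$ has at most $|Z|$ odd components disjoint from $U$. Then some matching covers
all vertices outside $U$.}

For $U=\emptyset$ this is Tutte's theorem. In general, apply Tutte's theorem after
adding a large clique, joined to all of $U$, so that the total number of vertices is
even.

\smallskip

(M2) {\em Suppose that $H$ has an edge which is not a loop, and that $H-v$ has a
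perfect matching for every vertex $v$. Then the vertices of $H$ are partitioned by
one odd cycle and a matching.}

To see this take an edge $\{u,v\}$ with $u\ne v$. Perfect matchings of $H-u$ and $H-v$
together contain an alternating path of even length from $u$ to $v$, and the edge
closes it up.

\smallskip

(M3) {\em Write $N_H(S)$ for the set of neighbours of $S$. Suppose that
$|N_H(S)|\ge|S|$ for each set $S$ of vertices that contains no edge or loop. Then the
vertices of $H$ are partitioned by odd cycles and a matching.}

For arbitrary $S$, applying the hypothesis to $S\setminus N_H(S)$ gives
$|N_H(S)|\ge|S|$. By Hall's theorem there is a permutation that moves each vertex
along an edge, and we replace its even cycles by matchings.

\section{Chains}\label{S:chains}

In this section $P$ is a set with a pattern, and $\lambda$ is the generic Jordan type
of $\n(P)$. We first obtain a formula valid for all patterns, and then simplify it
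using transitivity.

\subsection{Arbitrary patterns}

\begin{defn}
A {\em linkage} is an injective map $\pi$ from a subset $\dom\pi$ of $P$ to $P$, such
that $\{v,\pi(v)\}$ is an edge of $\Gamma$ for each $v\in\dom\pi$. We let $w(\pi)$ be
the sum of the weights of these edges, taken over $v\in\dom\pi$, and put
$$
k(\pi)=N-|\dom\pi|,\qquad \cost_j(\pi)=jk(\pi)+w(\pi).
$$
The arcs $v\mapsto\pi(v)$ decompose $P$ into cycles and $k(\pi)$ paths, where a path
may be a single vertex. We write $\ng(\pi)$ for the number of negative cycles.
\end{defn}

Given a linkage, the map $\sigma(v)=\overline{\pi(v)}$ is injective, and for each $v$
in its domain either $\sigma(v)=v$ or $v\to\sigma(v)$. As the pattern is acyclic, the
elements not fixed by $\sigma$ form $k(\pi)$ disjoint directed paths for $\to$. This
gives a bijection between linkages and families $\cC$ of disjoint nonempty directed
paths, under which $w(\pi)=N-|\cC|$. For a poset, $\pi$ is the map attached to $\cC$
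in the introduction, and $\ng(\pi)=\ng(\cC)$.

\begin{prop}\label{P:minor}
For $0\le k\le N$ we have
$$
N-\lambda_1-\dots-\lambda_k=\min\{w(\pi) \mid k(\pi)=k,\ \ng(\pi)=0\}.
$$
\end{prop}

\begin{proof}
For $x\in\n(P)$ put $J_{uv}=(e_u,e_v)$ and $A_{uv}=(xe_u,e_v)$. The matrix $J$ is
supported on mirror edges and satisfies $J_{vu}=\eps J_{uv}$. The matrix $A$ is
supported on order edges and satisfies $A_{vu}=-\eps A_{uv}$. There are no other
conditions on $A$. Thus the order edges give independent coordinates on $\n(P)$,
except that negative loops give zero entries.

The matrix $M=tJ-A$ has the same Smith normal form over $\F[t]$ as $t-x$. So for
generic $x$, the greatest common divisor of its minors of size $N-k$ is
$t^{N-\lambda_1-\dots-\lambda_k}$. This exponent is therefore the least power of $t$
that occurs in such a minor, viewed as a polynomial in $t$ and the coordinates.

Fix a set $R$ of rows and a set $S$ of columns, each of size $N-k$. The terms of the
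minor are indexed by the linkages $\pi$ with $\dom\pi=R$ and $\im\pi=S$, and the term
of $\pi$ has degree $w(\pi)$ in $t$. It vanishes precisely when $\pi$ has a negative
loop.

Consider a nonzero term. Its monomial determines the multiset of order edges used by
$\pi$. It also determines the multiset of mirror edges, since the degree of each
vertex is prescribed by $R$ and $S$, and each vertex lies on just one mirror edge. So
the linkages with this monomial are the admissible orientations of one multigraph.
Each path with at least one edge must be oriented from $R\setminus S$ to
$S\setminus R$, and each cycle of length at least $3$ can be oriented in two ways.

Reversing a cycle $\rho$ replaces $\pi$ by $\pi\rho^{-2}$, which has the same sign as
a bijection from $R$ to $S$. It multiplies the product of the entries of $M$ by the
sign of the cycle in $\Gamma$. Hence the coefficient of the monomial is
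$\pm\prod(1+\text{sign of }\rho)$, the product being over the cycles $\rho$ of length
at least $3$. Since $2\ne0$ in $\F$, it is nonzero if and only if $\ng(\pi)=0$.
\end{proof}

Together with \eqref{e:dj}, this gives
\begin{equation}\label{e:cost0}
d_j(\lambda)=\min\{\cost_j(\pi) \mid \ng(\pi)=0\}.
\end{equation}
We turn this into a matching problem using a variant of the double cover of a signed
graph (\cite{Za}).

\begin{defn}\label{D:cover}
The graph $\widetilde\Gamma_j$ has vertices $v^+$ and $v^-$ for $v\in P$. Each positive
edge $\{u,v\}$ of $\Gamma$ gives edges $\{u^+,v^-\}$ and $\{u^-,v^+\}$, which coincide
if $u=v$. Each negative edge $\{u,v\}$ with $u\ne v$ gives edges $\{u^+,v^+\}$ and
$\{u^-,v^-\}$. These edges all have the weight of $\{u,v\}$. In addition, there is an
edge $\{v^+,v^-\}$ of weight $j$ for each $v\in P$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{T:match}]
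The minimum in \eqref{e:cost0} is attained by a linkage all of whose paths are single
vertices. Indeed, the edges of a longer path split alternately into two matchings.
Each of them defines a replacement for the path, consisting of cycles of length $2$
and single vertices. The two replacements have two single vertices between them, so
their average cost is the cost of the path. We use the cheaper one.

A perfect matching of $\widetilde\Gamma_j$ projects to a partition of $P$ into single
vertices, coming from the additional edges, and cycles of $\Gamma$. Its weight is the
cost of the resulting linkage. Follow a lift of a cycle, and record the superscript
of the vertex from which each edge leaves. This superscript is unchanged after a
positive edge and is changed after a negative edge. So a cycle lifts to a matching
covering the vertices above it if and only if it is positive. The formula now follows
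from \eqref{e:cost0}.

The values $1\le j\le N$ determine $\lambda$, and a perfect matching of least weight
can be found in polynomial time by Edmonds' algorithm (\cite{Ed}).
\end{proof}

\subsection{Posets}
For the rest of the paper $P$ is a symmetric poset. Transitivity allows us to remove a
negative cycle at the price of one element.

\begin{lem}\label{L:repair}
Let $\pi$ be a linkage with $\ng(\pi)>0$. Then there is a linkage $\pi'$ with
$k(\pi')=k(\pi)$, $w(\pi')=w(\pi)+1$ and $\ng(\pi')=\ng(\pi)-1$.
\end{lem}

\begin{proof}
Let $\cC$ be the family of chains corresponding to $\pi$, and let $\rho$ be a negative
cycle. A cycle made of mirror edges is positive, so $\rho$ contains a covered
element. Choose $p$ maximal among the covered elements of $\rho$. As $p\in\dom\pi$, it
has a successor $z$ in its chain. By maximality, $z$ is not on $\rho$.

Delete $z$ from its chain, and let $\pi'$ be the linkage of the new family. Then
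$\pi'(z)=\bar z=\pi(p)$ and $\pi'(p)=\pi(z)$, where the latter is undefined if $z$ was
the largest element of the chain. Elsewhere $\pi'$ agrees with $\pi$. So $\rho$ is
merged with the path or cycle of $\pi$ through $z$.

If $z$ lies on a path, then the result is a path. If $z$ lies on a cycle $\rho_1$, then
the result is a cycle with one more mirror edge and one fewer order edge than $\rho$
and $\rho_1$ together. Since $\rho$ is negative, the new cycle has the sign of
$\rho_1$. In both cases the number of negative cycles drops by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
By Lemma \ref{L:repair}, the minimum in Proposition \ref{P:minor} equals the minimum of
$w(\pi)+\ng(\pi)$ over all linkages with $k(\pi)=k$. Since $w(\pi)=N-|\cC|$, this is
the required formula for families of exactly $k$ chains, where $k\le N$. We may allow
fewer chains, and any $k$, because $\lambda_1+\dots+\lambda_k$ is non-decreasing in
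$k$ and equals $N$ for $k\ge N$.
\end{proof}

In the same way, \eqref{e:cost0} becomes
\begin{equation}\label{e:cost}
d_j(\lambda)=\min_\pi\bigl(\cost_j(\pi)+\ng(\pi)\bigr).
\end{equation}

\begin{exmp}\label{E:main}
In the diagrams, arrows point from smaller to larger elements.

(1) Let $P$ be the following poset.
$$
\xymatrix@R=8pt{ & b \ar[dr] & \\ a \ar[ur]\ar[dr] & & \bar a \\ & \bar b \ar[ur] & }
$$
The chain $a<b<\bar a$ gives the cycle $(a\ \bar b\ b)$, with two covered elements and
one uncovered element. So $\lambda=(3,1)$ for $\eps=1$, while $\lambda=(2,2)$ for
$\eps=-1$. In the second case, take the $2$-layering with $I_a=[-2,-1]$ and
$I_b=[-1,1]$. It has $|I|=3$, and its contact graph is the triangle on $a$, $b$,
$\bar b$. Thus $|I|+\odd(I)=4=d_2(\lambda)$.

(2) Let $\eps=1$ and let $P$ be the following poset.
$$
\xymatrix{ \bar a & \bar b & \bar c \\
a \ar[ur]\ar[urr] & b \ar[ul]\ar[ur] & c \ar[ull]\ar[ul] }
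$$
Here $\mu(P)=(2^3)$. The chains $a<\bar b$, $b<\bar c$ and $c<\bar a$ give the negative
cycle $(a\ b\ c)$, and $\lambda=(2^2,1^2)$. Two disjoint copies of $P$ have
$\mu=(2^6)$ and $\lambda=(2^4,1^4)$. On the other hand, six disjoint chains of size two,
exchanged in pairs by the involution, have $\mu=\lambda=(2^6)$.

(3) More generally, let $\eps=1$ and let $H$ be a simple graph with vertex set $U$ and
matching number $m$. Take $P=U\cup\bar U$, with $u<\bar v$ when $\{u,v\}$ is an edge of
$H$. Then $d_1(\lambda)=2|U|-2m$. Given $Z\subseteq U$, put $I_u=[-1,-1]$ for $u\in Z$
and $I_u=[-1,0]$ for the other $u\in U$. The contact graph is $H-Z$, and
$|I|=|U|-|Z|$. These are the terms of the Tutte--Berge formula.
\end{exmp}

\begin{rem}
Transitivity cannot be dropped. Take $\eps=1$ and the pattern
$a\to b\to\bar b\to\bar a$, with no other arrows. The whole path has one negative
cycle, so Theorem \ref{T:main}(i) would give $\lambda_1=3$. However, $\n(P)$ is a single
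root space and $\lambda=(2,2)$.
\end{rem}

\section{Antichains}\label{S:antichains}

Fix $j\ge1$. We first relax layerings by allowing intervals of negative length, and
prove the min--max formula for the relaxed objects. Then we show that negative
lengths are not needed.

\subsection{Potentials}

\begin{defn}
A {\em $j$-potential} is a function $y:P\to\Z$ such that $y_v\le j$ for all $v$, and
such that each edge $\{u,v\}$ of $\Gamma$ has non-negative {\em slack}
$$
s(u,v)=2w(u,v)-y_u-y_v .
$$
An edge is {\em tight} if its slack is $0$. A vertex $v$ is {\em critical} if $y_v$ is
critical, and {\em top} if $y_v=j$. The {\em contact graph} of $y$ consists of the
critical vertices and the tight edges between them. We let $\cK(y)$ be the set of its
odd components that have no top vertex, and put
$$
|y|=\sum_{v\in P}y_v,\qquad f(y)=|y|+|\cK(y)| .
$$
\end{defn}

The slack of an edge is odd exactly when one end is critical and the other is not. In
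particular, a tight edge with one end in a component of the contact graph has both
ends in it. The weight of a cycle of tight edges is the sum of $y$ over its vertices.
So \eqref{e:sign} gives:
\begin{equation}\label{e:tight}
\text{an odd cycle of tight edges is negative if and only if its vertices are critical.}
\end{equation}

The assignment $I_v=[-y_{\bar v},y_v]$ is a bijection from the $j$-potentials with
$y_v+y_{\bar v}\ge0$ for all $v$ onto the $j$-layerings. It preserves contact graphs,
and we have $|I|=|y|$ and $\odd(I)=|\cK(y)|$.

\begin{lem}\label{L:weak}
For each linkage $\pi$ and each $j$-potential $y$ we have $|y|\le\cost_j(\pi)$ and
$f(y)\le\cost_j(\pi)+\ng(\pi)$. Consequently $|y|\le d_j(\mu(P))$ and
$f(y)\le d_j(\lambda)$.
\end{lem}

\begin{proof}
There are $k(\pi)$ vertices outside $\dom\pi$, and as many outside $\im\pi$. Hence
\begin{equation}\label{e:slack}
2\bigl(\cost_j(\pi)-|y|\bigr)=\sum_{v\notin\dom\pi}(j-y_v)+\sum_{v\notin\im\pi}(j-y_v)
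+\sum_{v\in\dom\pi}s(v,\pi(v)).
\end{equation}
All terms are non-negative, which proves the first inequality.

For $K\in\cK(y)$, let $t_K$ be the number of vertices of $K$ that are not the tail of a
tight arc of $\pi$. This is also the number of vertices of $K$ that are not the head
of a tight arc. We have $j-y_v\ge1$ for $v\in K$. An arc that is not tight has slack at
least $1$, and at least $2$ if both of its ends are critical. So the right hand side of
\eqref{e:slack} is at least $2\sum_K t_K$.

If $t_K=0$, then $\pi$ permutes $K$ along tight edges. As $|K|$ is odd, $\pi$ has an odd
cycle in $K$, and this is negative by \eqref{e:tight}. Therefore
$\sum_Kt_K+\ng(\pi)\ge|\cK(y)|$, which proves the second inequality.

Finally, the minimum of $\cost_j(\pi)$ over all linkages is $d_j(\mu(P))$, by
\eqref{e:dj} and the definition of $\mu(P)$. With \eqref{e:cost}, this gives the last
assertion.
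\end{proof}

\subsection{Optimal potentials}
The zero function is a $j$-potential, and $f$ is integer valued and bounded above. So
$f$ attains a maximum. We call $y$ {\em optimal} if it attains this maximum and,
subject to that, has as few critical vertices as possible.

\begin{lem}\label{L:components}
Let $y$ be optimal and let $K$ be a component of its contact graph.
\begin{enumerate}
\item[(i)] If $K\notin\cK(y)$, then $K$ has a matching that covers all of its vertices
except for some top vertices.
\item[(ii)] If $K\in\cK(y)$, then $K-v$ has a perfect matching for each $v\in K$.
Moreover, the vertices of $K$ are partitioned by one odd cycle and a matching of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Z\subseteq K$, write $o(K-Z)$ for the number of odd components of $K-Z$ without a
top vertex. Suppose that $Z\ne\emptyset$, and decrease $y$ by $1$ on $Z$. The result is
a $j$-potential whose contact graph is obtained by deleting $Z$. It has fewer critical
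vertices, so it has a strictly smaller value of $f$. Thus
\begin{equation}\label{e:Z}
o(K-Z)<|Z|+o(K).
\end{equation}
In (i) we have $o(K)=0$, and the claim follows from (M1).

In (ii) we have $o(K)=1$, and $K$ has no top vertex. Let $v\in K$ and $Z\subseteq K-v$.
By \eqref{e:Z} we have $o(K-v-Z)\le|Z|+1$. The left hand side has the parity of $|Z|$,
so it is at most $|Z|$. Hence $K-v$ has a perfect matching by (M1).

If $|K|>1$, then the last claim is (M2). If $K=\{v\}$, then we must show that $v$
carries a tight loop. Suppose not. Then every edge at $v$ has positive slack, any loop
at $v$ has slack at least $2$, and $y_v<j$. So we can increase $y_v$ by $1$. This leaves
$f$ unchanged and reduces the number of critical vertices, a contradiction.
\end{proof}

\begin{prop}\label{P:strong}
If $y$ is optimal, then $f(y)=d_j(\lambda)$.
\end{prop}

\begin{proof}
By \eqref{e:cost} and Lemma \ref{L:weak}, it is enough to construct a linkage $\pi$ with
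$\cost_j(\pi)+\ng(\pi)=f(y)$.

Let $E$ be the set of vertices that are not critical, and write $\cK=\cK(y)$. We define
a graph $H$ with vertex set $E\cup\cK$ and the following edges:
\begin{enumerate}
\item[(a)] the tight edges of $\Gamma$ within $E$, including tight loops;
\item[(b)] an edge from $v\in E$ to $K\in\cK$, if some edge of slack $1$ joins $v$ to a
vertex of $K$;
\item[(c)] a loop at each $K\in\cK$ and at each top vertex of $E$.
\end{enumerate}

We check that $H$ satisfies the hypothesis of (M3). Let $S$ contain no edge or loop of
$H$. Then $S\subseteq E$, and $S$ has no top vertex. Define $y'$ by increasing $y$ by
$1$ on $S$ and decreasing it by $1$ on $N_H(S)\cap E$. The sum of the values at the ends
of an edge can only increase if the edge joins $S$ to $E\setminus N_H(S)$, or to a
critical vertex. In the first case the slack is at least $2$. In the second case the
slack is at least $1$, and the sum increases by just $1$. So $y'$ is a $j$-potential.

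Let $K\in\cK\setminus N_H(S)$. The edges from $K$ to $S$ have slack at least $3$ for
$y$, and those from $K$ to $N_H(S)\cap E$ gain slack. None of these is tight for $y'$,
so $K\in\cK(y')$. Therefore
$$
f(y)\ge f(y')\ge f(y)+|S|-|N_H(S)\cap E|-|N_H(S)\cap\cK| ,
$$
and so $|N_H(S)|\ge|S|$.

By (M3), the vertices of $H$ are partitioned by odd cycles and a matching. If an odd
cycle passes through a vertex with a loop of type (c), then we replace it by this loop
and a matching of its remaining vertices. After this, every odd cycle is either a loop
of type (c) or consists of edges of type (a).

We now define $\pi$ piece by piece. An edge of a matching in $\Gamma$ is always used as
a cycle of length $2$. By the {\em excess} of a piece we mean its contribution to
$\cost_j(\pi)+\ng(\pi)$, minus the sum of $y$ over its vertices.

\smallskip

{\em Case 1.} A matching edge of type (a), or an odd cycle of edges of type (a). We use
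it as a cycle of $\pi$. This cycle is tight, and it is positive by \eqref{e:tight}. The
excess is $0$.

\smallskip

{\em Case 2.} A loop of type (c) at a top vertex. We use the vertex as a path of $\pi$.
It costs $j$, so the excess is $0$.

\smallskip

{\em Case 3.} A matching edge from $v\in E$ to $K\in\cK$. We use an edge $\{v,u\}$ of
slack $1$ with $u\in K$, together with a perfect matching of $K-u$ given by Lemma
\ref{L:components}(ii). The excess is $1$.

\smallskip

{\em Case 4.} A loop at $K\in\cK$. We use the odd cycle and the matching given by Lemma
\ref{L:components}(ii). All of these edges are tight and there is one negative cycle,
so the excess is $1$.

\smallskip

{\em Case 5.} A component of the contact graph that is not in $\cK$. We use the matching
given by Lemma \ref{L:components}(i), and the remaining top vertices as paths. The
excess is $0$.

\smallskip

These pieces partition $P$, and each $K\in\cK$ occurs exactly once in Case 3 or Case 4.
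Hence $\cost_j(\pi)+\ng(\pi)=|y|+|\cK|=f(y)$.
\end{proof}

\subsection{Layerings}
By Lemma \ref{L:weak} and Proposition \ref{P:strong}, the maximum of $f$ over all
$j$-potentials is $d_j(\lambda)$. So the next lemma completes the proof of Theorem
\ref{T:main}(ii).

\begin{lem}
Among the $j$-potentials that maximize $f$, let $y$ have $|y|$ as large as possible.
Then $y_v+y_{\bar v}\ge0$ for all $v\in P$.
\end{lem}

\begin{proof}
Suppose that $y_v+y_{\bar v}<0$. Put
$$
p=\max\bigl(\{y_u \mid u<v\}\cup\{-j\}\bigr),\qquad
q=\max\bigl(\{y_u \mid u<\bar v\}\cup\{-j\}\bigr).
$$
If $u<v$ and $u'<\bar v$, then $u<v<\overline{u'}$, so $\{u,u'\}$ is an order edge. As
$y\le j$, it follows that $p+q\le0$.

The order edges at $v$ join it to the elements $u'<\bar v$, and similarly for $\bar v$.
So the numbers $g=-q-y_v$ and $\bar g=-p-y_{\bar v}$ are non-negative, and
\begin{equation}\label{e:gap}
g+\bar g=-(p+q)-(y_v+y_{\bar v})\ge1 .
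\end{equation}
After interchanging $v$ and $\bar v$ if necessary, we may assume that $g\ge\bar g$. If
$g=\bar g$ and one of the two vertices is critical, then we may also assume that $v$ is
critical.

Define $y'$ by increasing $y_v$ by $1$. Since $g\ge1$, we have $y_v<j$, and every order
edge at $v$ has positive slack for $y$. This slack is even in the case of a loop. The
mirror edge at $v$ has slack at least $3$. So $y'$ is a $j$-potential, and the mirror
edge at $v$ is not tight for $y'$. We show that at most one member of $\cK(y)$ fails to
lie in $\cK(y')$. This gives $f(y')\ge f(y)$ and $|y'|>|y|$, a contradiction.

\smallskip

{\em Case 1.} The vertex $v$ is critical for $y$. Then it is isolated in the contact
graph, and passing to $y'$ just deletes it.

\smallskip

{\em Case 2.} The vertex $v$ is not critical for $y$, and $g\ge2$. Then the contact graph
gains the component $\{v\}$, and the other components do not change.

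\smallskip

{\em Case 3.} The vertex $v$ is not critical for $y$, and $g=1$. Then $q=-1-y_v$ is
critical. We have $\bar g\le1$, so \eqref{e:gap} gives $p+q\ge-1$. Equality would force
$\bar g=1$ and $y_v+y_{\bar v}=-1$. Then $\bar v$ would be critical, contrary to our
choice of $v$. Hence $p+q=0$.

The contact graph gains the vertex $v$. Apart from $v$ itself, its neighbours are the
elements of $Q=\{u'<\bar v \mid y_{u'}=q\}$. If there is some $u<v$ with $y_u=p$, then
$u$ is joined by a tight edge to every element of $Q$. So $Q$ lies in one component of
the contact graph of $y$. Otherwise $p=-j$ and $q=j$. Then $Q$ consists of top vertices,
and meets no member of $\cK(y)$.
\end{proof}

\section{Interval orders}\label{S:interval}

For an interval order there is at most one odd component to take into account, and this
is the reason for Theorem \ref{T:interval}. We write $\mu=\mu(P)$.

\begin{lem}\label{L:interval}
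Suppose that $P$ is an interval order, and let $j\ge1$.
\begin{enumerate}
\item[(i)] We have $d_j(\lambda)\le d_j(\mu)+1$.
\item[(ii)] If $j$ is critical and $d_j(\lambda)>d_j(\mu)$, then $j\ge2$ and
$2d_j(\lambda)\le d_{j-1}(\lambda)+d_{j+1}(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be an optimal $j$-potential. The values of $y$ at the ends of a tight edge add up
to $0$ for an order edge, and to $2$ for a mirror edge. So an edge of the contact graph
has exactly one end with $y>0$, apart from the following {\em exceptional} edges: the
order edges with values $(0,0)$ if $\eps=1$, and the mirror edges with values $(1,1)$ if
$\eps=-1$. Call an order edge {\em central} if its values are $(0,0)$ for $\eps=1$, or
$(1,-1)$ for $\eps=-1$. A component with an exceptional edge either contains a central
edge, or consists of just two vertices, both with value $1$.

All central edges lie in one component. Indeed, let $\{u,v\}$ and $\{u',v'\}$ be central,
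labelled so that $y_u=y_{u'}$. We have $u<\bar v$ and $u'<\overline{v'}$, and hence
$u<\overline{v'}$ or $u'<\bar v$. So one of $\{u,v'\}$ and $\{u',v\}$ is a tight order
edge.

By Lemma \ref{L:components}(ii), each $K\in\cK(y)$ contains an odd cycle, and therefore an
exceptional edge. As $|K|$ is odd, $K$ contains a central edge. Thus $|\cK(y)|\le1$, and
(i) follows from Lemma \ref{L:weak} and Proposition \ref{P:strong}.

Under the hypotheses of (ii) we have $\cK(y)=\{K\}$ and $d_j(\lambda)=|y|+1$. If $\eps=1$,
then $j$ is even. If $\eps=-1$, then $K$ contains a vertex with value $1$, which is not
top. So $j\ge2$ in both cases.

Let $S$ be the union of the components of the contact graph that contain a top vertex.
Every top vertex is critical, so it lies in $S$. These components are different from $K$,
and so they contain no exceptional edge. Define $\eta_v=1$ for $v\in S$ with $y_v>0$,
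$\eta_v=-1$ for the other $v\in S$, and $\eta_v=0$ for $v\notin S$.

We claim that $y\pm\eta$ is a $(j\pm1)$-potential. The upper bounds on the values hold by
construction, as $j\ge2$. The values of $\eta$ at the ends of a tight edge add up to $0$.
Any other edge has slack at least $1$, and at least $2$ if both of its ends lie in $S$.
This proves the claim.

The vertices of $S$ are not critical for $y\pm\eta$, and the other values are unchanged.
So $K$ is still a component of the contact graph. It has no top vertex, because $j\pm1$ is
not critical. By Lemma \ref{L:weak},
$$
d_{j+1}(\lambda)+d_{j-1}(\lambda)\ge(|y+\eta|+1)+(|y-\eta|+1)=2d_j(\lambda).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:interval}]
We know that $\lambda$ is an $\eps$-partition, and $\lambda\le\mu$ by Theorem
\ref{T:main}(i). Let $\nu\le\mu$ be an $\eps$-partition. We must show that
$d_j(\nu)\ge d_j(\lambda)$ for all $j$.

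Suppose that $j$ is not critical. By Lemma \ref{L:interval}(i) we have
$d_j(\nu)\ge d_j(\mu)\ge d_j(\lambda)-1$. The numbers $d_j(\nu)$ and $d_j(\lambda)$ have the
same parity by \eqref{e:parity}, so $d_j(\nu)\ge d_j(\lambda)$.

Now suppose that $j$ is critical. There is nothing to prove if $d_j(\lambda)=d_j(\mu)$.
Otherwise concavity, the previous case and Lemma \ref{L:interval}(ii) give
$$
2d_j(\nu)\ge d_{j-1}(\nu)+d_{j+1}(\nu)\ge d_{j-1}(\lambda)+d_{j+1}(\lambda)
\ge2d_j(\lambda).\qedhere
$$
\end{proof}

It remains to explain why Theorem \ref{T:interval} applies to a $B$-stable ideal $\s$ of
$\n$. Let $\to$ be its pattern, and let $\preceq$ be the linear order on the basis for
which $\n$ is triangular. In type $D$, the sets of elements with an arrow to each of the
two middle elements are initial segments. After interchanging the middle elements if
necessary, we may assume that the later one has the larger segment.

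Put $u<v$ if there is an arrow $u_0\to v_0$ with $u\preceq u_0$ and $v_0\preceq v$. This
defines a symmetric poset $P$. It is an interval order, because the sets $\{v \mid v>u\}$
are nested. Every root of $\n(P)$ lies above a root of $\s$ in the root order, so
$\n(P)=\s$.

\end{document}
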